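# Short proofs of polynomial decay and of the Dixmier trace formula for Ruelle expansive maps

Claude

*Autonomous unpublished manuscript*

**Abstract.** Cioletti, Hataishi, Lopes and Stadlbauer proved a polynomial contraction theorem for Ruelle operators of expanding and weakly expanding maps. They deduced a Dixmier trace representation of Gibbs measures. We derive both results from one Harnack inequality with an error term. The contraction theorem reduces to a scalar recursion, and the trace formula to the mean ergodic theorem. We also obtain the strong form of the contraction theorem for every exponent $\gamma>0$. They proved it for $\gamma>1$ and left the remaining range open.

## 1. Statements

The setting is that of [CHLS]. Let $(\Omega,d)$ be a compact metric space of diameter $1$. Let $T:\Omega\to\Omega$ be continuous, finite-to-one and topologically mixing.

We assume that $T$ is *Ruelle expansive*. That is, there are $r>0$ and functions $c_n:[0,1]\to[0,\infty)$ such that, whenever $d(x,y)<r$ and $z\in T^{-n}x$, exactly one $z'\in T^{-n}y$ satisfies
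$$d(T^kz,T^kz')\le c_{n-k}(d(x,y)),\qquad 0\le k\le n .$$
We call $z,z'$ *$n$-partners over $x,y$*. The condition is symmetric, so $z\mapsto z'$ is a bijection $T^{-n}x\to T^{-n}y$. Decreasing $r$, we may assume $r\le 1/2$.

There are two cases. In both, $\beta>1$ and $K$ is a constant.

- **Case 1.** $c_n(t)\le Ks^nt$ with $0<s<1$. Put $\Delta(t)=\beta+1+\log(1/t)$ and $\gamma=\beta-1$.
- **Case 2.** $c_n(t)\le K(t^{-1/\beta}+n)^{-\beta}$. Fix a Hölder exponent $\alpha\in(1/\beta,1]$. Put $\Delta(t)=t^{-1/\beta}$ and $\gamma=\alpha\beta-1$.

Thus $\Delta\ge1$ and $\gamma>0$. The potential $a:\Omega\to\mathbb R$ satisfies
$$|a(x)-a(y)|\le M\,\Delta(d(x,y))^{-\gamma-1}.\tag{1}$$
Its modulus of continuity is therefore $(\log(t_0/t))^{-\beta}$ in Case 1, with $t_0=e^{\beta+1}$, and $t^\alpha$ in Case 2. Write
$$S_na=\sum_{j<n}a\circ T^j,\qquad \mathcal Lf(x)=\mathcal L_af(x)=\sum_{Tz=x}e^{a(z)}f(z),$$
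$$\omega_n(t)=(\Delta(t)+n)^{-\gamma},\qquad [f]=\sup_{x\ne y}\frac{|f(x)-f(y)|}{\omega_0(d(x,y))},\qquad \|f\|=\|f\|_\infty+[f].$$

The function $\omega_0\le1$ is increasing and concave, with $\omega_0(0)=0$. Hence $\omega_0\circ d$ is a metric and $t\le \omega_0(t)/\omega_0(1)$. In particular, the functions with $\|f\|<\infty$ are dense in $C(\Omega)$. Let $W$ be the Wasserstein distance for $\omega_0\circ d$. Note also that $\|fg\|\le\|f\|\,\|g\|$.

**Constants.** The letter $K$ denotes constants depending only on the dynamical system and the exponents. The letter $C$ denotes constants with $1\le C\le Ke^{KM}$. Both may change from line to line.

**Theorem A.** *In both cases, the following hold for all $n\ge1$ and $x,y\in\Omega$.*

1. *There are $\rho>0$, a probability measure $m$ and a function $h>0$ with $\mathcal L^*m=\rho m$, $\mathcal Lh=\rho h$, $m(h)=1$ and $\|h\|,\|1/h\|\le C$. They satisfy*
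$$\|\rho^{-n}\mathcal L^nf-m(f)h\|_\infty\le C\|f\|\,n^{-\gamma}.$$
*Up to scalars, there is no other nonnegative eigenmeasure or nonnegative continuous eigenfunction.*

2. *Let $\mu=hm$ and $Pf=\mathcal L(hf)/(\rho h)$. Then*
$$\|P^nf-\mu(f)\|_\infty\le C[f]\,n^{-\gamma},\qquad |P^nf(x)-P^nf(y)|\le C[f]\,\omega_n(d(x,y)).$$

3. *There is a coupling $\pi$ of $(P^n)^*\delta_x$ and $(P^n)^*\delta_y$ such that*
$$\int\big(d(z,w)+\omega_0(d(z,w))\big)\,d\pi(z,w)\le C\,\omega_n(d(x,y))\le Cn^{-\gamma}.$$

4. *If $b$ also satisfies (1), then $|\log\rho_a-\log\rho_b|\le\|a-b\|_\infty$ and*
$$\|h_a-h_b\|_\infty+W(m_a,m_b)+W(\mu_a,\mu_b)\le C\,\|a-b\|_\infty^{\gamma/(\gamma+1)}.$$

For the trace formula, fix $x\in\Omega$. To each pair $(n,z)$ with $n\ge1$ and $z\in T^{-n}x$, attach a point $z'$, in such a way that
$$\max_{z\in T^{-n}x}d(z,z')\to0\qquad(n\to\infty).$$
In [CHLS], $z'$ is the image of a second base point under the inverse branch that sends $x$ to $z$. On the Hilbert space $\bigoplus_{(n,z)}\mathbb C^2$, define
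$$L_f=\bigoplus_{(n,z)}\begin{pmatrix}f(z)&0\\0&f(z')\end{pmatrix},\qquad D=\bigoplus_{(n,z)}e^{-S_na(z)}\begin{pmatrix}0&1\\1&0\end{pmatrix}.$$

**Theorem B.** *Suppose that $\rho=1$. Then the Kolmogorov–Sinai entropy $\mathfrak h(\mu)$ is positive. For every continuous $f\ge0$, the operator $L_f|D|^{-1}$ is compact, and the sum $\sigma_N$ of its $N$ largest eigenvalues satisfies*
$$\lim_{N\to\infty}\frac{\sigma_N}{\log N}=\frac{2h(x)}{\mathfrak h(\mu)}\int f\,dm .$$
*Thus $L_f|D|^{-1}$ is measurable, and this number is its Dixmier trace.*

### Correspondence with [CHLS]

Theorem A(3) contains their main contraction result, Theorem 2.5. Their parameters can be taken as $\Delta_0=n_0=1$, and the constant $Ke^{KM}$ is continuous in $M$. Parts (1), (2) and (4) give their Theorems 1.3 and 1.4. Theorem B with $a=\delta\log J$ is their Theorem 4.1: the zero-pressure hypothesis is $\rho=1$, and their $D_\delta$ is our $D$.

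Three slips in the printed statements need correcting.

- Their Theorem 4.1 has an extra factor $1/\delta$. To see that it must be removed, take the full 2-shift with $J\equiv1/4$, $\delta=1/2$ and $f=1$. The eigenvalues are $2^{-n}$ with multiplicity $2^{n+1}$, so the trace is $2/\log2$, not $4/\log 2$. Our formula agrees with their Corollary 4.3, where $\delta=1$.
- Their Theorem 1.4 bounds $|\rho_a-\rho_b|$. This requires control of additive constants in $a$ and $b$. When the sup norms are bounded, it follows from our logarithmic estimate.
- In Case 1, their introduction prints the exponent $\beta$ in the modulus $\omega^\dagger$. Their Section 2, where the results are proved, uses $\beta-1$. This is our $\omega_0$.

## 2. Previous work, and what is new

On shift spaces, polynomial rates for non-Hölder potentials were obtained with projective metrics by Kondah, Maume and Schmitt [KMS], and with conditional expectations by Pollicott [P]. Bressaud, Fernández and Galves [BFG] used a coupling and an auxiliary Markov chain.

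Fan and Jiang [FJ] treated general expanding maps. Kloeckner [Kl] removed a logarithmic loss from their rate for $k$-to-one maps, and also treated maps with neutral points. He uses optimal transport, a flatness condition on couplings and a calculus of decay times.

For Hölder potentials on subshifts, Sharp [S] proved the trace formula using a spectral gap, analytic perturbation and a Tauberian theorem. Kesseböhmer and Samuel [KS] treated a related spectral triple by renewal theory.

To my knowledge, the only previous proofs in the present generality are those of [CHLS]. Their contraction theorem starts from a separately constructed eigenfunction. It builds couplings in eight steps, tracks their mass at every scale, and uses different arguments for its weak and strong forms. Their trace formula then passes through stability in the potential, differentiability of the pressure, zeta-function asymptotics and the Hardy–Littlewood Tauberian theorem.

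This note contributes the following.

- **A shorter proof of contraction.** We track one number at each time, and the Harnack inequality (5) gives it the recursion (8). There is no construction of couplings, no cone and no renewal equation. The eigenfunction is a consequence of the estimate.
- **A direct proof of the trace formula.** It uses no perturbation of the potential, no zeta function, and no Tauberian or renewal theorem. It covers all continuous $f\ge0$ and does not assume positive entropy.
- **The whole range $\gamma>0$.** The bounds involving $\omega_n(d(x,y))$ are proved in [CHLS] only for $\gamma>1$. Their Remark 2.7 leaves open whether this threshold is real. Theorem A shows that it is not.

The underlying ideas are classical. Bounding an iterate below by a fraction of its mean goes back to Doeblin; see [B, LY, KKM] for transfer operators. The distortion estimate and the telescoping argument for stability are standard. Step 2 of Section 5 is a form of Shannon–McMillan equipartition.

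Apart from elementary measure theory, we use the Schauder–Tychonoff fixed point theorem, the mean ergodic theorem, and two further textbook facts.

- **Kantorovich–Rubinstein duality** [V, Chapter 1]. The minimum $W(\nu,\nu')$ of $\int\omega_0\circ d\;d\pi$ over couplings $\pi$ of $\nu,\nu'$ equals $\sup\{\nu(f)-\nu'(f):[f]\le1\}$.
- **Entropy of a generator** [W, Chapter 4]. If $\mu$ is invariant, $\xi$ is a finite partition and $\bigvee_{j\ge0}T^{-j}\xi$ generates the Borel $\sigma$-algebra $\mathcal B$, then $\mathfrak h(\mu)=H_\mu(\xi\mid T^{-1}\mathcal B)$.

No result of [CHLS] and no version of Ruelle's theorem is assumed.

## 3. Distortion and mixing

In both cases, $c_n(t)\le Kt$ and $\sup c_n\to0$.

**Distortion.** Let $z,z'$ be $n$-partners over $x,y$, and put $t=d(x,y)$. Then
$$\Delta(d(z,z'))\ge(\Delta(t)+n)/K.$$
In Case 2 this is the hypothesis. In Case 1 it follows from $\Delta(d(z,z'))\ge\Delta(t)+n\log(1/s)-\log K$ and $\Delta\ge1$.

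The same bound holds for $T^{n-j}z,T^{n-j}z'$ with $j$ in place of $n$. Therefore
$$|f(z)-f(z')|\le K[f]\,\omega_n(t),\tag{2}$$
$$|S_na(z)-S_na(z')|\le KM\sum_{j\ge1}(\Delta(t)+j)^{-\gamma-1}\le KM\,\omega_0(t).\tag{3}$$
Let $v_n(f)$ be the supremum of $|f(z)-f(z')|$ over all $n$-partners. By (2), $v_n(f)\le K[f]n^{-\gamma}$.

**Mixing.** *For each $\varepsilon\in(0,r]$ there is $p$ such that every fibre $T^{-p}x$ meets every open ball of radius $\varepsilon$.*

Cover $\Omega$ by finitely many nonempty open sets of diameter less than $\varepsilon/2$. Choose $p$ such that $\sup c_p<\varepsilon/2$ and $U\cap T^{-p}V\neq\emptyset$ for all $U,V$ in the cover. Given $x\in V$ and $y\in U$, take $z\in U\cap T^{-p}V$. Its partner in $T^{-p}x$ is at distance less than $\varepsilon$ from $y$. This proves the claim, and shows that $T$ is onto.

From now on, $p$ is the value for $\varepsilon=r$.

## 4. Proof of Theorem A

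Pairing preimages shows that $\mathcal L$ preserves $C(\Omega)$. It also shows that $\#T^{-1}x$ is locally constant, hence at most $K$.

By Schauder–Tychonoff, the map $\nu\mapsto\mathcal L^*\nu/\nu(\mathcal L1)$ on probability measures has a fixed point $m$. Thus $\mathcal L^*m=\rho m$, where $\rho=m(\mathcal L1)\in[e^{\min a},Ke^{\max a}]$. Replacing $a$ by $a-\log\rho$, we may assume
$$m(\mathcal Lf)=m(f),\qquad \|a\|_\infty\le M+K.$$

### Step 1. A Harnack inequality

Let $f\ge0$ be continuous, and let $x,y$ be arbitrary. Choose $w\in T^{-p}x$ with $d(w,y)<r$. Pair $T^{-n}y$ with $T^{-n}w$ and use (3):
$$\mathcal L^nf(y)\le C\,\mathcal L^nf(w)+v_n(f)\,\mathcal L^n1(y)\le C\,\mathcal L^{n+p}f(x)+v_n(f)\,\mathcal L^n1(y).$$
For $f=1$ this says $\max\mathcal L^n1\le C\min\mathcal L^{n+p}1$. Both functions have $m$-integral $1$, so
$$\mathcal L^n1\le C,\qquad \mathcal L^{n+p}1\ge1/C.\tag{4}$$
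Substituting back gives
$$\boxed{\ \max\mathcal L^nf\le C\big(\min\mathcal L^{n+p}f+v_n(f)\big)\qquad(f\ge0).\ }\tag{5}$$

### Step 2. Iterates stay regular

We have
$$\|\mathcal L^nf\|\le C\|f\|.\tag{6}$$
Indeed, (4) bounds the sup norm, and hence handles pairs with $d(x,y)\ge r$. If $t=d(x,y)<r$, then (2), (3) and (4) give
$$|\mathcal L^nf(x)-\mathcal L^nf(y)|\le\sum_{z\in T^{-n}x}e^{S_na(z)}\Big(|f(z)-f(z')|+\big|1-e^{S_na(z')-S_na(z)}\big|\,\|f\|_\infty\Big)\le C\|f\|\,\omega_0(t).$$

### Step 3. Decay

We claim that
$$\|\mathcal L^Nf\|_\infty\le C\|f\|\,N^{-\gamma}\qquad\text{if } m(f)=0.\tag{7}$$

Assume $\|f\|\le1$, and put
$$e_k=\max\big(-\mathcal L^kf/\mathcal L^k1\big),\qquad F_k=\mathcal L^k(f+e_k).$$
Then $\min F_k=0$ and $0\le m(F_k)=e_k\le1$. By (6), $v_n(F_k)\le Cn^{-\gamma}$.

Let $N=k+n+p$. The function
$$\mathcal L^{n+p}F_k=F_N+(e_k-e_N)\mathcal L^N1$$
is nonnegative. Evaluating it at a zero of $F_N$ gives $e_k\ge e_N$ and $\min\mathcal L^{n+p}F_k\le C(e_k-e_N)$. Now (5) yields
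$$e_k=m(\mathcal L^nF_k)\le\max\mathcal L^nF_k\le C\,(e_k-e_N+n^{-\gamma}).$$
With $\eta=1/C$, this reads
$$\boxed{\ e_{k+n+p}\le(1-\eta)\,e_k+n^{-\gamma}.\ }\tag{8}$$

We apply (8) with $n$ a small fixed fraction of $N$. Define $\varepsilon\in(0,1/2)$ and $A$ by
$$(1-2\varepsilon)^{-\gamma}=1+\eta,\qquad A=\eta^{-2}\big((p+1)/\varepsilon\big)^\gamma.$$
We show by induction that $e_N\le AN^{-\gamma}$. If $\varepsilon N\le p+1$, this follows from $e_N\le1$. Otherwise take $n=\lceil\varepsilon N\rceil$ and $k=N-n-p\ge(1-2\varepsilon)N$. Then
$$e_N\le\big((1-\eta)(1+\eta)A+\varepsilon^{-\gamma}\big)N^{-\gamma}\le AN^{-\gamma}.$$

Since $\varepsilon\ge\eta/K$, we have $A\le C$. Hence $\mathcal L^Nf\ge-e_N\mathcal L^N1\ge-CN^{-\gamma}$. Applying this also to $-f$ proves (7).

### Step 4. The four assertions

**Part (1).** Apply (7) to $\mathcal L^k1-1$ and use (6). This gives $\|\mathcal L^{n+k}1-\mathcal L^n1\|_\infty\le Cn^{-\gamma}$ for all $k$. So $\mathcal L^n1$ converges uniformly to a function $h$ with $\mathcal Lh=h$ and $m(h)=1$.

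By (4) and (6), $h\ge1/C$ and $\|h\|,\|1/h\|\le C$. The stated rate is (7) applied to $f-m(f)h$. By density and (4),
$$\mathcal L^nf\to m(f)h\quad\text{uniformly, for every } f\in C(\Omega).\tag{9}$$

For uniqueness, a nonzero continuous eigenfunction $u\ge0$ is strictly positive, by the mixing claim. Integrating against $m$ shows that its eigenvalue is $1$, and (9) gives $u=m(u)h$. An eigenprobability $\nu$ has eigenvalue $1$, as one sees by integrating $h$. Then (9) gives $\nu=\nu(h)m$, so $\nu=m$.

**Part (2).** Put
$$u=P^nf-\mu(f)=h^{-1}\mathcal L^n\big(h(f-\mu(f))\big).$$
The function $h(f-\mu(f))$ has $m$-integral zero and norm at most $C[f]$. So (7) gives $\|u\|_\infty\le C[f]n^{-\gamma}$, and (6) gives $[u]\le C[f]$. With $t=d(x,y)$, these two bounds combine to
$$|u(x)-u(y)|\le C[f]\min\{n^{-\gamma},\Delta(t)^{-\gamma}\}\le2^\gamma C[f]\,(\Delta(t)+n)^{-\gamma}.$$

**Part (3).** By duality, the last inequality says that
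$$W\big((P^n)^*\delta_x,(P^n)^*\delta_y\big)\le C\omega_n(d(x,y)).$$
Take an optimal coupling and use $d\le K\,\omega_0\circ d$.

**Part (4).** Let $\varepsilon=\|a-b\|_\infty>0$. Before normalization, $\rho_a=\lim(\mathcal L_a^n1)^{1/n}$, so $|\log\rho_a-\log\rho_b|\le\varepsilon$. The normalized potentials therefore differ by at most $2\varepsilon$, and $\|(\mathcal L_a-\mathcal L_b)f\|_\infty\le C\varepsilon\|f\|_\infty$. Write
$$\mathcal L_a^n-\mathcal L_b^n=\sum_{j<n}\mathcal L_a^j(\mathcal L_a-\mathcal L_b)\mathcal L_b^{n-1-j}.$$
The bound $\mathcal L^j1\le C$ and part (1) give
$$\|m_a(f)h_a-m_b(f)h_b\|_\infty\le C(n\varepsilon+n^{-\gamma})\|f\|.$$

If $\varepsilon\le1$, take $n=\lceil\varepsilon^{-1/(\gamma+1)}\rceil$ to obtain the bound $C\varepsilon^{\gamma/(\gamma+1)}\|f\|$. If $\varepsilon>1$, that bound is trivial.

Taking $f=1$ estimates $h_a-h_b$. Since $h_a\ge1/C$, the same bound follows for $m_a(f)-m_b(f)$, and then for $\mu_a(f)-\mu_b(f)=m_a(h_af)-m_b(h_bf)$. Subtracting a constant from $f$ ensures $\|f\|\le2[f]$, and duality finishes the proof. ∎

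**Remark.** The rate in part (3) cannot be improved in general. Consider Case 1 on the full 2-shift with its usual metric. All $z\in T^{-n}x$ and $w\in T^{-n}y$ satisfy $d(z,w)\ge2^{-n}d(x,y)$. So every coupling costs at least $\omega_n(d(x,y))$.

## 5. Proof of Theorem B

Put $\chi=-\mu(a)$ and $\ell=2h(x)m(f)$. The operator $L_f|D|^{-1}$ is diagonal. Its eigenvalues *of level $n$* are
$$f(z)e^{S_na(z)}\quad\text{and}\quad f(z')e^{S_na(z)},\qquad z\in T^{-n}x.$$
By (4), (9) and uniform continuity of $f$, their sum is
$$2\mathcal L^nf(x)+o(1)=\ell+o(1).\tag{10}$$
We show that the $N$ largest eigenvalues account for the mass of about $(\log N)/\chi$ levels.

### Step 1. The weights decay exponentially

Let $g=e^ah/(h\circ T)$ and
$$g_n=\prod_{j<n}g\circ T^j=e^{S_na}\,h/(h\circ T^n).$$
The function $g_n$ is positive and continuous, and it sums to $1$ on each fibre of $T^n$.

Since $r\le1/2$, there are two disjoint open balls of radius $r$, and each fibre of $T^p$ meets both. Hence $\max g_p<1$, and $g_n\le(\max g_p)^{\lfloor n/p\rfloor}$. So there are $B,\lambda>0$ with
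$$S_na\le B-\lambda n.\tag{11}$$
In particular, $L_f|D|^{-1}$ is compact.

### Step 2. Equipartition

From $\mathcal L^*m=m$ we get, for bounded Borel functions $\varphi,\psi$,
$$\mu(\varphi\cdot\psi\circ T^n)=\mu(P^n\varphi\cdot\psi).\tag{12}$$
So $\mu$ is invariant, and it is mixing by Theorem A(2). Integrating (11) gives $\chi\ge\lambda>0$.

Let $G_n=|S_na/n+\chi|$. By the mean ergodic theorem, $m(G_n)\le C\mu(G_n)\to0$. By (3), $v_n(G_n)\le C/n$. Since $\min\mathcal L^{n+p}G_n\le m(G_n)$, the Harnack inequality (5) gives
$$\sum_{z\in T^{-n}x}e^{S_na(z)}\,\Big|\frac{S_na(z)}n+\chi\Big|=\mathcal L^nG_n(x)\le C\big(m(G_n)+1/n\big)\longrightarrow0.\tag{13}$$

### Step 3. Counting

For $R>0$, let $q_n(R)$ be the sum of the eigenvalues of level $n$ with $S_na(z)\ge-R$. Put $Q(R)=\sum_{n\ge1}q_n(R)$.

Fix $u>0$ and take $n=\lceil uR\rceil$. The cutoff reads $-S_na(z)/n\le R/n$, and $R/n\to1/u$ as $R\to\infty$. By (10), (13) and Markov's inequality,
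$$q_{\lceil uR\rceil}(R)\longrightarrow\begin{cases}\ell,&u<1/\chi,\\0,&u>1/\chi.\end{cases}$$
The numbers $q_n(R)$ are uniformly bounded by (4). They vanish for $n>(R+B)/\lambda$ by (11). Dominated convergence therefore gives
$$\frac{Q(R)}R=\int_0^\infty q_{\lceil uR\rceil}(R)\,du\longrightarrow\frac\ell\chi.\tag{14}$$

Only $O(R)$ levels contribute to $Q(R)$, and by (4) each contributes at most $Ce^R$ terms. So $Q(R)$ is a sum of $O(Re^R)$ eigenvalues. Every other eigenvalue is at most $\|f\|_\infty e^{-R}$. Consequently, for fixed $\theta\in(0,1)$ and all large $N$,
$$Q(\theta\log N)\le\sigma_N\le Q(\log N)+\|f\|_\infty.$$
Divide by $\log N$, use (14), and let $\theta\to1$. We obtain $\sigma_N/\log N\to\ell/\chi$.

### Step 4. The constant $\chi$ is the entropy

This is Rokhlin's formula. We include its verification in the present setting.

If $T^{-1}y$ is $\varepsilon$-separated and $d(y,y')<r$, pairing shows that $T^{-1}y'$ is $(\varepsilon-2Kd(y,y'))$-separated. By compactness, there is $\varepsilon_0>0$ such that $Tz=Tw$ and $d(z,w)<\varepsilon_0$ imply $z=w$.

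Choose $\varepsilon\in(0,r)$ such that $\varepsilon+c_j(t)<\varepsilon_0$ for all $j$ and all $t\le\varepsilon$. Let $\xi$ be a finite Borel partition into sets of diameter at most $\varepsilon$.

Suppose $z,w$ lie in one atom of $\bigvee_{j=0}^nT^{-j}\xi$. Let $\tilde w$ be the partner of $z$ in $T^{-n}(T^nw)$. Then $d(T^j\tilde w,T^jw)<\varepsilon_0$ for $0\le j\le n$, and these points coincide for $j=n$. Descending in $j$ gives $\tilde w=w$. Thus $d(z,w)\le\sup c_n\to0$, so $\xi$ is a one-sided generator.

By (12), $E_\mu(\varphi\mid T^{-1}\mathcal B)=(P\varphi)\circ T$. The map $T$ is injective on each atom $U\in\xi$, so $(P1_U)\circ T=g$ on $U$. Hence
$$\mathfrak h(\mu)=H_\mu(\xi\mid T^{-1}\mathcal B)=-\mu(\log g)=-\mu(a)=\chi>0.$$
This completes the proof. ∎

## References

[B] R. Bowen, *Equilibrium States and the Ergodic Theory of Anosov Diffeomorphisms*, Lecture Notes in Math. 470, Springer, 1975.

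[BFG] X. Bressaud, R. Fernández, A. Galves, Decay of correlations for non Hölderian dynamics. A coupling approach, *Electron. J. Probab.* 4 (1999); arXiv:math/9806132.

[CHLS] L. Cioletti, L. Y. Hataishi, A. O. Lopes, M. Stadlbauer, Spectral triples and Dixmier trace representations of Gibbs measures: theory and examples, arXiv:1804.01362.

[FJ] A. Fan, Y. Jiang, On Ruelle–Perron–Frobenius operators. II. Convergence speeds, *Comm. Math. Phys.* 223 (2001), 143–159.

[KKM] A. Korepanov, Z. Kosloff, I. Melbourne, Explicit coupling argument for nonuniformly hyperbolic transformations, arXiv:1602.03795.

[Kl] B. Kloeckner, An optimal transportation approach to the decay of correlations for non-uniformly expanding maps, *Ergodic Theory Dynam. Systems* 40 (2020); corrected version, arXiv:1711.08052.

[KMS] A. Kondah, V. Maume, B. Schmitt, Vitesse de convergence vers l'état d'équilibre pour des dynamiques markoviennes non höldériennes, *Ann. Inst. H. Poincaré Probab. Statist.* 33 (1997), 675–695.

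[KS] M. Kesseböhmer, T. Samuel, Spectral metric spaces for Gibbs measures, *J. Funct. Anal.* 265 (2013); arXiv:1012.5152.

[LY] A. Lasota, J. A. Yorke, Exact dynamical systems and the Frobenius–Perron operator, *Trans. Amer. Math. Soc.* 273 (1982), 375–384.

[P] M. Pollicott, Rates of mixing for potentials of summable variation, *Trans. Amer. Math. Soc.* 352 (2000), 843–853.

[S] R. Sharp, Spectral triples and Gibbs measures for expanding maps on Cantor sets, *J. Noncommut. Geom.* 6 (2012), 801–817.

[V] C. Villani, *Topics in Optimal Transportation*, American Mathematical Society, 2003.

[W] P. Walters, *An Introduction to Ergodic Theory*, Springer, 1982.
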